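# A short proof of Hölder regularity and the Liouville theorem for Schrödinger equations with reverse Hölder potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Wu proved a Hölder estimate and a Liouville theorem for $-\partial_t^2u+\mathcal Lu+Vu=0$ on $X\times\mathbb R$. Here $X$ is a doubling Dirichlet space of upper dimension $Q$ with a Poincaré inequality, and $V\in A_\infty\cap RH_q$ with $q>\max\{Q/2,1\}$. We deduce both statements from the two classical De Giorgi–Nash–Moser estimates for the equation without potential, by testing the equation three times. We use no Green function, heat kernel, critical radius function or Fefferman–Phong inequality, and no hypothesis on the lower dimension of $X$. We also show that both statements fail for $q<Q/2$, which answers a question of those authors.

## 1. Introduction

### 1.1. Setting

Write $\langle f\rangle_E$ for the average of $f$ over $E$. Functions are real-valued, and suprema and oscillations are essential ones.

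As in [LLW], let $(X,d,\mu,\mathcal E)$ be a complete Dirichlet metric measure space. Thus $X$ is connected, separable and locally compact, and $\mu$ is a Radon measure of full support. The form $\mathcal E$ is a regular, strongly local Dirichlet form with carré du champ $|\nabla_xf|^2$ and nonnegative operator $\mathcal L$. Its intrinsic distance $d$ is a complete metric inducing the topology. We assume that, for all balls $B=B(x,r)$ and all $R\ge r$,
$$
\mu(B(x,R))\le C_D(R/r)^Q\mu(B)<\infty,\qquad
\big\langle|f-\langle f\rangle_B|^2\big\rangle_B\le C_Pr^2\big\langle|\nabla_xf|^2\big\rangle_B\quad(f\in W^{1,2}(B)).
$$

Fix $q>\max\{Q/2,1\}$. The potential $0\le V\in L^q_{\rm loc}(X)$ is nontrivial and belongs to $RH_q\cap A_\infty$. This means that, for all balls $B$,
$$
\langle V^q\rangle_B^{1/q}\le C_{RH}\langle V\rangle_B,\qquad
\langle V\rangle_B\le A\exp\langle\log V\rangle_B .
$$
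In particular $V>0$ almost everywhere. Constants $C$ depend only on $C_D,Q,C_P,q,C_{RH},A$.

Give $Y=X\times\mathbb R$ the measure $dm=d\mu\,dt$, the distance $d((x,t),(x',t'))=(d(x,x')^2+|t-t'|^2)^{1/2}$, and the carré du champ $|\nabla f|^2=|\nabla_xf|^2+|\partial_tf|^2$. Balls of $Y$ are written $\mathbf B(z,r)$, and integrals are taken against $m$. A *solution* in an open set $\Omega\subset Y$ is a function $u\in W^{1,2}_{\rm loc}(\Omega)$ with $Vu\in L^1_{\rm loc}(\Omega)$ such that
$$
\int\nabla u\cdot\nabla\psi+\int Vu\psi=0\tag{1}
$$
for all Lipschitz $\psi$ with compact support in $\Omega$.

### 1.2. Previous results

For $-\Delta+V$ on $\mathbb R^n$ with $V\in RH_q$ and $q>n/2$, the basic theory is due to Shen [S1, S2], and a Liouville theorem was proved by Duong, Yan and Zhang [DYZ]. Jiang and Li [JL] proved the Hölder estimate and the Liouville theorem for $\mathcal L+V$ on $X$. Applied to $Y$, their results require $q>(Q+1)/2$. The main theorem of Li, Li and Wu removes this loss.

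**Theorem A** ([LLW]). *Assume in addition that $X$ has lower dimension $n>1$, that is, $\mu(B(x,r))\lesssim(r/R)^n\mu(B(x,R))$ for $r\le R$.*

*(i) Let $n\ge2$. There is $\alpha\in(0,1)$ such that every solution in $2\mathbf B_0$, where $\mathbf B_0=\mathbf B((x_0,t_0),R)$, satisfies*
$$
|u(z)-u(z')|\lesssim\Big(\frac{d(z,z')}R\Big)^\alpha\big(1+R^2\langle V\rangle_{B(x_0,R)}\big)\sup_{2\mathbf B_0}|u|\qquad(z,z'\in\mathbf B_0).
$$

*(ii) A solution in $Y$ vanishes identically if, for some $z_0\in Y$ and $\beta>0$,*
$$
\int_Y\frac{u(z)^2\,dm(z)}{(1+d(z,z_0))^\beta\,m(\mathbf B(z_0,1+d(z,z_0)))}<\infty.\tag{2}
$$

For $n>1$, [LLW, §4.3] gives a second Hölder estimate, without the factor involving $V$ but with $8\mathbf B_0$ in place of $2\mathbf B_0$.

The proof of (i) in [LLW] represents $u$ by the Green function of $-\partial_t^2+\mathcal L$ and estimates its singular integrals against $V$. The second Hölder estimate and (ii) use the Green function of the full operator. Its bounds come from the Schrödinger heat kernel estimates of [JL], which rest on Shen's critical radius function and a Fefferman–Phong inequality.

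A remark in [LLW, §5.2] sketches a shorter route to (ii), by iterating the Fefferman–Phong and Caccioppoli inequalities. In $\mathbb R^n$, Davey [D] recently proved a Liouville theorem that allows exponential growth in the Agmon distance. Both arguments still use the critical radius function and the Fefferman–Phong inequality.

### 1.3. What is new

We give a short proof of the following slightly stronger statement. It has no hypothesis on the lower dimension.

**Theorem 1.** *In the setting of §1.1, the following hold.*

*(i) There is $\alpha\in(0,1)$, depending only on $C_D,Q,C_P,q$, such that every solution in $2\mathbf B_0$, where $\mathbf B_0=\mathbf B(z_0,R)$, has a representative with*
$$
|u(z)-u(z')|\le C\Big(\frac{d(z,z')}R\Big)^\alpha\sup_{2\mathbf B_0}|u|\qquad(z,z'\in\mathbf B_0).
$$

*(ii) If $u$ is a solution in $Y$ and $\liminf_{R\to\infty}R^{-N}\langle|u|\rangle_{\mathbf B(z_0,R)}=0$ for some $z_0\in Y$ and $N>0$, then $u\equiv0$.*

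Part (i) contains both Hölder estimates of [LLW]. Part (ii) contains Theorem A(ii). Indeed, for $R\ge1$ the denominator in (2) is at most $(2R)^\beta m(\mathbf B(z_0,2R))$ on $\mathbf B(z_0,R)$. So (2) and doubling give $\langle|u|\rangle_{\mathbf B(z_0,R)}=O(R^{\beta/2})$.

The main simplification is inequality (8) below. It is a single application of Cauchy–Schwarz with the weight $1+r^2V$, and it replaces all the machinery described in §1.2. It shows that $\sup|u|$ drops quickly on passing to smaller balls when the potential is large, and this gives (ii). When the potential is small, $u$ is close to a harmonic function. The two facts together give (i).

Section 4 shows that the threshold $Q/2$ cannot be lowered.

**Credit for ideas.** Lemma 3 is close in spirit to the weighted mean value inequality of Auscher and Ben Ali [AB] in $\mathbb R^n$, whose proof uses $A_\infty=\bigcup_pA_p$. Using the weight $1+r^2V$ instead of $V$ makes such weight theory unnecessary. Harmonic replacement and the telescoping of averages are the classical method of Morrey and Campanato [C]. The scaling inequality (5), and its central role, come from Shen [S1, S2]. The logarithmic computation in Lemma 2 is standard and also appears in [JL, §2.2].

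## 2. Standard facts without a potential

For $z=(x,t)$ we have
$$
B(x,r/2)\times(t-r/2,t+r/2)\subset\mathbf B(z,r)\subset B(x,r)\times(t-r,t+r).
$$
Hence $m(\mathbf B(z,r))$ is comparable to $r\mu(B(x,r))$. It follows that
$$
m(\mathbf B(z,r))\le C(r/s)^{Q+1}m(\mathbf B(z,s))\qquad(0<s\le r),\tag{3}
$$
and that, for every function $g\ge0$ depending only on the $X$ variable,
$$
\langle g\rangle_{\mathbf B(z,r)}\le C\langle g\rangle_{B(x,r)}.\tag{4}
$$

As is standard, $Y$ is again a complete doubling Dirichlet space with a Poincaré inequality. The Poincaré inequality on cylinders follows by applying it in each variable in turn. In particular, closed balls of $Y$ are compact and Lebesgue's differentiation theorem holds.

Compactly supported Lipschitz functions are dense in $W^{1,2}(Y)$ [KZ, Theorem 2.2]. Therefore (1) holds for every bounded $\psi\in W^{1,2}(Y)$ with compact support in $\Omega$. To see this, truncate the approximants, multiply them by a fixed cutoff, and use dominated convergence in the second term of (1).

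Call $v\in W^{1,2}_{\rm loc}$ *subharmonic* if $\int\nabla v\cdot\nabla\varphi\le0$ for all compactly supported Lipschitz $\varphi\ge0$, and *harmonic* if both $v$ and $-v$ are subharmonic. We use two classical estimates, valid on every complete doubling Dirichlet space with a Poincaré inequality.

**(M) Mean value inequality** [BM, Theorem 5.4]. *If $v\ge0$ is subharmonic in $\mathbf B(z,r)$, then*
$$\sup_{\mathbf B(z,r/2)}v\le C\langle v\rangle_{\mathbf B(z,r)}.$$

**(H) Hölder continuity of harmonic functions** [St, Corollary 3.3]. *There is $\gamma\in(0,1)$, depending only on the doubling and Poincaré constants, such that every $h$ harmonic in $\mathbf B(z,r)$ satisfies*
$$\operatorname{osc}_{\mathbf B(z,s)}h\le C(s/r)^\gamma\sup_{\mathbf B(z,r)}|h|\qquad(0<s\le r).$$

Both estimates are also used in [LLW], and neither involves $V$. Everything we need about $V$ is proved below.

## 3. Proof of Theorem 1

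We measure the potential at scale $r$ by
$$
\Phi(x,r)=r^2\langle V\rangle_{B(x,r)},\qquad
\eta(x,r)=\Big\langle\frac1{1+r^2V}\Big\rangle_{B(x,r)}.
$$
Put $\delta=2-Q/q>0$ and $K=C_D^{1/q}C_{RH}$. The $RH_q$ and $A_\infty$ conditions are used only in the next lemma.

**Lemma 2.** *For $x\in X$ and $0<r\le R$,*
$$
\Phi(x,r)\le K(r/R)^\delta\,\Phi(x,R),\tag{5}
$$
$$
\eta(x,r)\le\frac{\log(2A)}{\log(1+\Phi(x,r))}.\tag{6}
$$

*Proof.* Let $B=B(x,r)$. Hölder's inequality, doubling and $RH_q$ give
$$
\langle V\rangle_B\le\langle V^q\rangle_B^{1/q}\le C_D^{1/q}(R/r)^{Q/q}\langle V^q\rangle_{B(x,R)}^{1/q}\le K(R/r)^{Q/q}\langle V\rangle_{B(x,R)},
$$
which is (5).

For (6), put $f=\langle V\rangle_B/V$ and $\Phi=\Phi(x,r)$, so that $r^2V=\Phi/f$. By concavity of the logarithm,
$$
\frac1{1+r^2V}\le\min\Big\{1,\frac f\Phi\Big\}\le\frac{\log(1+f)}{\log(1+\Phi)}.
$$
Since $\langle1/f\rangle_B=1$, the $A_\infty$ condition and Jensen's inequality give
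$$
\langle\log(1+f)\rangle_B=\langle\log f\rangle_B+\langle\log(1+1/f)\rangle_B\le\log A+\log2.\qquad\square
$$

In the next two lemmas, $u$ is a solution in an open set containing the closure of $\mathbf B(z,R)$, where $z=(x,t)$. For $0<r\le R$ we write
$$
\mathbf B_r=\mathbf B(z,r),\qquad M(r)=\sup_{\mathbf B_r}|u|,\qquad
\omega(z,r)=\big\langle|u-\langle u\rangle_{\mathbf B_r}|\big\rangle_{\mathbf B_r}.
$$

### 3.1. Large potential, and the Liouville theorem

**Lemma 3.** *The solution $u$ is locally bounded, and for $0<r\le R$,*
$$
M(r/2)\le C\langle|u|\rangle_{\mathbf B_r},\tag{7}
$$
$$
M(r/4)^2\le C\,\eta(x,r)\,M(r)^2.\tag{8}
$$
*Consequently, for every $N>0$ there is $\Lambda_N$, depending only on $N$ and the constants of §1.1, such that*
$$
M(\sigma)\le(4\sigma/R)^NM(R)\qquad\text{whenever }\sigma\le R\text{ and }\Phi(x,\sigma)\ge\Lambda_N.\tag{9}
$$

*Proof.* We begin with Kato's classical argument. Let $F(y)=\sqrt{y^2+\kappa}$ with $\kappa>0$, and let $\varphi\ge0$ be Lipschitz with compact support. Testing (1) with $F'(u)\varphi$ gives
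$$
\int\nabla F(u)\cdot\nabla\varphi=-\int\big(F''(u)|\nabla u|^2+VuF'(u)\big)\varphi\le0.
$$
So $F(u)$ is subharmonic. Applying (M) and letting $\kappa\to0$ gives local boundedness and (7).

Next let $\varphi$ be a Lipschitz cutoff supported in $\mathbf B_r$, with $\varphi=1$ on $\mathbf B_{r/2}$ and $|\nabla\varphi|\le4/r$. Testing (1) with $u\varphi^2$ gives Caccioppoli's inequality
$$
\int Vu^2\varphi^2=\int u^2|\nabla\varphi|^2-\int|\nabla(u\varphi)|^2\le16r^{-2}M(r)^2m(\mathbf B_r).
$$
Now use (7), then Cauchy–Schwarz, and then this bound together with (3) and (4):
$$
M(r/4)^2\le C\langle|u|\rangle_{\mathbf B_{r/2}}^2
\le C\Big\langle\frac1{1+r^2V}\Big\rangle_{\mathbf B_{r/2}}\big\langle(1+r^2V)u^2\big\rangle_{\mathbf B_{r/2}}
\le C\,\eta(x,r)\,M(r)^2.
$$
This is (8).

Finally, suppose $\Phi(x,\sigma)\ge\Lambda_N$. By (5), $\Phi(x,r)\ge\Lambda_N/K$ for all $r\ge\sigma$. If $\Lambda_N$ is large enough, (6) and (8) therefore give $M(r/4)\le4^{-N}M(r)$ for $\sigma\le r\le R$. Choose the integer $k\ge0$ with $4^k\sigma\le R<4^{k+1}\sigma$. Then
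$$
M(\sigma)\le4^{-kN}M(4^k\sigma)\le(4\sigma/R)^NM(R).\qquad\square
$$

**Proof of Theorem 1(ii).** Take $z=z_0=(x_0,t_0)$. By (5), $\Phi(x_0,\sigma)\to\infty$ as $\sigma\to\infty$. So for every sufficiently large $\sigma$ and every $R\ge\sigma$, (9) and (7) give
$$
M(\sigma)\le C(4\sigma/R)^N\langle|u|\rangle_{\mathbf B(z_0,2R)}.
$$
The lower limit of the right side as $R\to\infty$ is $0$. Thus $M(\sigma)=0$ for all large $\sigma$. $\square$

### 3.2. Small potential, and the Hölder estimate

**Lemma 4.** *For $0<s\le r\le R$,*
$$
\omega(z,s)\le C\Big[(s/r)^\gamma+(r/s)^{(Q+1)/2}\,\Phi(x,r)^{1/2}\Big]M(r).
$$

*Proof.* Write $M=M(r)$. Integration in the $t$ variable shows that
$$
\int w^2\le4r^2\int|\nabla w|^2\qquad\text{for all }w\in W^{1,2}_0(\mathbf B_r).\tag{10}
$$
Hence $\int_{\mathbf B_r}|\nabla h|^2$ has a unique minimiser $h$ in the class $u+W^{1,2}_0(\mathbf B_r)$, and $h$ is harmonic in $\mathbf B_r$. Truncation at $\pm M$ preserves this class and does not increase the energy. By uniqueness, $|h|\le M$ in $\mathbf B_r$.

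The function $w=u-h$, extended by zero, is bounded by $2M$ and is an admissible test function in (1). Since $\int\nabla h\cdot\nabla w=0$,
$$
\int|\nabla w|^2=\int\nabla u\cdot\nabla w=-\int Vuw\le2M^2\int_{\mathbf B_r}V.
$$
By (10) and (4), $\langle w^2\rangle_{\mathbf B_r}\le CM^2\Phi(x,r)$. Now
$$
\omega(z,s)\le\operatorname{osc}_{\mathbf B_s}h+2\langle w^2\rangle_{\mathbf B_s}^{1/2}.
$$
Estimate the first term by (H) and the second by (3). $\square$

**Proof of Theorem 1(i).** We may assume $\sup_{2\mathbf B_0}|u|\le1$. Put
$$
\varepsilon=\frac{\delta}{Q+1+\delta+2\gamma},\qquad\alpha=\frac{\gamma\varepsilon}2.
$$
We claim that
$$
\omega(z,s)\le C(s/R)^\alpha\qquad(z=(x,t)\in\mathbf B_0,\ 0<s\le R).\tag{11}
$$
The closure of $\mathbf B(z,R)$ lies in $2\mathbf B_0$, so Lemmas 3 and 4 apply. Let $\theta=(s/R)^{1/2}$ and $\sigma=\theta R$. Then $s=\theta\sigma$ and $\theta^{\gamma\varepsilon}=(s/R)^\alpha$.

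*Case 1: $\Phi(x,\sigma)\ge\Lambda_1$.* By (9) with $N=1$,
$$\omega(z,s)\le2M(\sigma)\le8\theta\le8\theta^{\gamma\varepsilon}.$$

*Case 2: $\Phi(x,\sigma)<\Lambda_1$.* Take $r=\theta^{1-\varepsilon}\sigma$, so that $s/r=\theta^\varepsilon$. By (5), $\Phi(x,r)\le K\Lambda_1\theta^{(1-\varepsilon)\delta}$. Lemma 4 and the choice of $\varepsilon$ give
$$
\omega(z,s)\le C\big(\theta^{\gamma\varepsilon}+\theta^{[(1-\varepsilon)\delta-\varepsilon(Q+1)]/2}\big)=2C\theta^{\gamma\varepsilon}.
$$

This proves (11). It remains to apply Campanato's telescoping argument. If $z\in\mathbf B_0$, $s\le R$ and $d(z,z')\le s/2$, then $\mathbf B(z',s/2)\subset\mathbf B(z,s)\subset\mathbf B(z',2s)$. So (3) and (11) give
$$
|\langle u\rangle_{\mathbf B(z',s/2)}-\langle u\rangle_{\mathbf B(z,s)}|\le C\omega(z,s)\le C(s/R)^\alpha.\tag{12}
$$
Take $z'=z$ and sum (12) over the radii $2^{-j}s$, $j\ge0$. At every Lebesgue point $z\in\mathbf B_0$ we get
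$$
|u(z)-\langle u\rangle_{\mathbf B(z,s)}|\le C(s/R)^\alpha\qquad(0<s\le R).\tag{13}
$$
Let $z\ne z'$ be Lebesgue points in $\mathbf B_0$, and put $s=2d(z,z')$. If $s\le R$, add (12), (13) for $(z,s)$, and (13) for $(z',s/2)$. This gives $|u(z)-u(z')|\le C(s/R)^\alpha$. If $s>R$, the same bound follows from $|u|\le1$. Lebesgue points have full measure, so $u$ has a representative that satisfies the bound on all of $\mathbf B_0$. $\square$

**Remarks.**

1. The threshold is $Q/2$ rather than $(Q+1)/2$ because, by (4), only averages over balls of $X$ enter the estimates of the potential. The dimension $Q+1$ of $Y$ affects only the constants and the value of $\alpha$.
2. Inequalities (7) and (8) use only $V\ge0$. The same iteration therefore proves Theorem 1(ii) for every locally integrable $V\ge0$ with $\eta(x_0,r)\to0$ as $r\to\infty$. No reverse Hölder or Muckenhoupt condition is needed for this.

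## 4. The threshold $Q/2$ cannot be lowered

The last remark of [LLW, §5] asks whether Theorem A holds for all $q>1$. It does not. A logarithmic modification of the classical inverse-square potential violates both conclusions.

**Proposition 5.** *Let $X=\mathbb R^n$ with $n\ge3$ and $\mathcal L=-\Delta$, so that $Q=n$. There is a potential $V\in A_\infty$, belonging to $RH_q$ for all $1<q<n/2$, for which (1) has a nonzero solution on $\mathbb R^{n+1}$ that satisfies (2) for every $\beta>0$ and is not locally Hölder continuous.*

*Proof.* Put
$$
\tau=\log|x|,\qquad\ell=\sqrt{1+\tau^2},\qquad u(x,t)=\tau+\ell,\qquad W=\frac1{|x|^2\ell}.
$$
Then $u_\tau=u/\ell$, $u_{\tau\tau}=\ell^{-3}$, and $1/u=\ell-\tau\in(0,2\ell)$. For $x\ne0$ we therefore have
$$
\Delta u=|x|^{-2}\big(u_{\tau\tau}+(n-2)u_\tau\big)=Vu,\qquad\text{where }V=\Big(n-2+\frac{\ell-\tau}{\ell^2}\Big)W.
$$
In particular $(n-2)W\le V\le nW$.

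The function $u$ is locally bounded, $V$ is locally integrable, and $|\nabla u|\le2/|x|$ is locally square integrable. The boundary term on $\{|x|=a\}$ in an integration by parts is $O(a^{n-2})$ as $a\to0$. So $u$ is a solution on all of $\mathbb R^{n+1}$.

Since $u$ grows logarithmically, it satisfies (2). As $x\to0$ we have $u\sim1/(2\log(1/|x|))$, so $u$ is not Hölder continuous near $x=0$.

It remains to check the conditions on $V$. Regard $W$ as a function of $|x|$. It is decreasing, since $d\log W/d\tau=-2-\tau/\ell^2<0$. Also $\ell\ge1$ and $\ell$ is $1$-Lipschitz in $\tau$, so
$$
W(a)\le(b/a)^2\big(1+\log(b/a)\big)W(b)\qquad(0<a\le b).\tag{14}
$$
Let $B=B(y,r)$, $b=|y|+r$ and $1<q<n/2$. If $|y|\ge2r$, then $|x|\ge b/3$ on $B$, so (14) bounds $W$ on $B$ by a constant times $W(b)$. If $|y|<2r$, then $B\subset B(0,b)$ and $b<3r$, and we integrate the $q$-th power of (14) over $B(0,b)$, using $2q<n$. In both cases
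$$
\langle W^q\rangle_B^{1/q}\le C_{n,q}W(b)\le C_{n,q}\inf_BW.
$$
The same inequality, with another constant, holds for $V$. Since $\inf_BV\le\exp\langle\log V\rangle_B\le\langle V\rangle_B\le\langle V^q\rangle_B^{1/q}$, it implies both $RH_q$ and $A_\infty$. $\square$
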